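\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deph}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\med}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Algebras of the ordered Kantorovich monad beyond L-ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
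Fritz and Perrone constructed the ordered Kantorovich monad on the complete metric spaces that are \emph{L-ordered}, meaning that short monotone functions detect the order, and identified its algebras with the closed convex subsets of ordered Banach spaces. Here we remove the hypothesis. The monad exists on all complete ordered metric spaces, and every algebra is a closed convex subset of an ordered Banach space, for a norm which dominates the given metric and is canonical up to equivalence.

We then determine how much of the metric can be retained. We characterize the convex sets on which all algebra structures embed isometrically, and those on which they all embed topologically. Whether the order of every separable algebra is detected by measurable functionals commuting with barycenters is independent of ZFC: this holds if and only if a medial limit exists. Borel functionals do not suffice.

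We also answer in the negative the question of Fritz and Perrone whether compact ordered metric spaces are L-ordered. A compact metric space is L-ordered for all of its closed orders if and only if it is countable, and we give the corresponding criterion for complete spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Ordered convex sets occur in probability theory as spaces of measures under stochastic dominance, in decision theory as lotteries under an incomplete preference, and in semantics as probabilistic powerdomains. In all these settings one would like to recover the order from monotone affine real-valued functions, and one has to say how regular these may be taken. On a closed convex subset $A$ of a Banach space there are four natural classes of affine functions, each contained in the next:
\begin{enumerate}
 \item the Lipschitz ones;
 \item the continuous ones;
 \item the \emph{barycentric} ones, which are universally measurable and whose value at the barycenter of a measure is their integral;
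 \item those which are bounded on bounded sets, which we simply call \emph{functionals}.
\end{enumerate}

Under compactness, the second class is enough. This was shown by Dubra, Maccheroni and Ok~\cite{DMO} for the probability measures on a compact metric space, and Keimel~\cite{Keimel} identified the algebras of the Radon monad on compact ordered spaces with the compact convex subsets of ordered locally convex spaces. Evren~\cite{Evren} showed that the former result does not survive the loss of compactness, and Leonetti~\cite{Leonetti} settled the analogous question for finitely supported lotteries. Ok and Weaver~\cite{OW} described, by an additional axiom, the preorders on a Wasserstein space which are detected by the first class.

The categorical setting for the metric theory is the Kantorovich monad $P$, introduced by van Breugel~\cite{vB} and extended to all complete metric spaces in~\cite{FP19}. Fritz and Perrone~\cite{FP20} lifted it to L-ordered spaces, and proved that the resulting algebras are the closed convex subsets of ordered Banach spaces. They gave a noncompact space that is not L-ordered, and asked whether a compact one exists~\cite[Problem~4.1.3]{FP20}. One reason for the restriction to L-ordered spaces disappeared when Fritz~\cite{Fritz} proved that the stochastic order is always antisymmetric. The description of the algebras, however, uses the restriction in an essential way.

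In this paper we treat all complete ordered metric spaces. An algebra is then a closed convex set $A$ with a partial order whose graph is closed and convex. We prove the following.
\begin{itemize}
 \item Every algebra is affinely order isomorphic to a closed convex subset of an ordered Banach space, by a map with short inverse. Hence monotone functionals always determine the order (Theorem~\ref{representation}).
 \item Lipschitz functionals determine all algebra orders on $A$ if and only if the affine hull of $A$ is closed. If it is not, then for some algebra order every monotone Lipschitz function is constant (Theorem~\ref{lipschitz}).
 \item Continuous functionals determine all algebra orders on $A$ if and only if the bounded subsets of $A$ are relatively weakly compact or every functional on $A$ is continuous. In every other case some algebra order admits no continuous affine order embedding into any ordered topological vector space (Theorem~\ref{continuous}).
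 \item Barycentric functionals determine the order of all separable algebras if and only if a medial limit exists. The statement is false in ZFC for Borel functionals, and also for nonseparable algebras (Theorem~\ref{measurable}).
\end{itemize}
Thus the conclusion of the first result cannot be improved in ZFC to any of the three smaller classes. We do not characterize the general convex sets on which Borel functionals suffice, but we do so for the Wasserstein spaces of bounded Polish spaces (Corollary~\ref{utility}).

\paragraph{Summary.}
In Section~\ref{secmonad} we recall the results that we need, and lift the monad to all complete ordered metric spaces.

In Section~\ref{secspaces} we characterize the complete metric spaces on which every closed order is an L-order (Theorem~\ref{spaces}), which solves the problem above.

In Section~\ref{secalg} we study the algebras. In~\ref{sseccone} we compute their L-distance, and in~\ref{sseccanon} we prove the representation theorem. Isometric and topological embeddings are treated in~\ref{sseciso} and~\ref{ssectop}.

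In Section~\ref{secmeas} we turn to measurable functionals. The two directions of the equivalence with medial limits are proved in~\ref{ssecpos} and~\ref{ssecneg}, and in~\ref{ssecutil} we apply the results to expected multi-utility representations.

\section{The monad on all complete ordered metric spaces}\label{secmonad}

\subsection{Preliminaries}

We follow the terminology of~\cite{FP20}, and quote its statements by their numbers in the arXiv version. An \emph{ordered metric space} carries a partial order with closed graph $\{\le\}$, and a map is \emph{short} if it is $1$-Lipschitz. We write $\cat{CMet}$ for complete metric spaces with short maps, and $\cat{COMet}$ for complete ordered metric spaces with short monotone maps. The product with the sum of the metrics is $X\otimes Y$. An \emph{ordered} Banach space, or topological vector space, is one with a closed convex cone; as in~\cite{FP20}, the definition does not require the cone to be pointed.

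\begin{deph}
 A family of monotone real-valued functions \emph{determines} an order if for all $a\nleq b$ it has a member $g$ with $g(a)>g(b)$. An ordered metric space is \emph{L-ordered}, and its order is an \emph{L-order}, if the short monotone functions determine the order. The \emph{L-distance} is
 \[
  d_L(x,y):=\sup\{g(x)-g(y) \mid g \text{ short and monotone}\}.
 \]
\end{deph}

So a space is L-ordered exactly when $d_L(x,y)=0$ implies $x\le y$.

For $X\in\cat{CMet}$, let $PX$ be the space of Radon probability measures of finite first moment, with the $1$-Wasserstein distance. If $X$ is bounded and separable, then $PX$ is the Polish space of all Borel probability measures with the topology of weak convergence~\cite[Chapter~6]{Villani}. If $X$ is ordered, then $p\le q$ in the \emph{stochastic order} if $p$ and $q$ have a Radon coupling concentrated on $\{\le\}$. We use the following known results.

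\begin{thm}\label{known}
 \begin{enumerate}
  \item\label{kmonad} \emph{\cite{FP19}} With Dirac measures $\delta:X\to PX$ and averaging $E:PPX\to PX$, the functor $P$ is a monad on $\cat{CMet}$. Its category of algebras is equivalent to that of closed convex subsets $A$ of Banach spaces and short affine maps, the structure map being the barycenter $e:PA\to A$.
  \item\label{kproper} \emph{\cite[Theorem~3.4.1]{FP20}} For $X,Y\in\cat{CMet}$, preimages of compact sets under the marginal map $P(X\otimes Y)\to PX\otimes PY$ are compact.
  \item\label{korder} \emph{\cite[Proposition~3.12]{Kellerer}, \cite{Fritz}} For $X\in\cat{COMet}$, the stochastic order is a partial order on $PX$.
 \end{enumerate}
\end{thm}

\subsection{Monad structure}

\begin{deph}
 An \emph{algebra order} on a closed convex subset $A$ of a Banach space is a partial order whose graph is a closed convex subset of $A\times A$. An \emph{algebra preorder} is defined in the same way, without antisymmetry.
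\end{deph}

Given Theorem~\ref{known}, the construction of the monad is short.

\begin{thm}\label{monad}
 The stochastic order lifts $(P,\delta,E)$ to a monad on $\cat{COMet}$. Its category of algebras is equivalent to that of closed convex subsets of Banach spaces with an algebra order, and short monotone affine maps.
\end{thm}

\begin{proof}
 Let $A$ be a closed convex set with a closed partial order. We claim that $e:PA\to A$ is monotone if and only if $\{\le\}$ is convex (compare~\cite[Lemma~6.1.1]{FP20}). Suppose that it is convex, and let $r$ be a coupling witnessing $p\le q$. The barycenter $(e(p),e(q))$ of $r$ lies in the closed convex set $\{\le\}$, so $e$ is monotone. Conversely, if $x\le y$ and $x'\le y'$, then $\lambda\delta_x+(1-\lambda)\delta_{x'}\le\lambda\delta_y+(1-\lambda)\delta_{y'}$, and applying a monotone $e$ gives convexity.

 Now let $X\in\cat{COMet}$. Suppose that couplings $r_n$ witness $p_n\le q_n$, and that $(p_n,q_n)\to(p,q)$. By Theorem~\ref{known}(\ref{kproper}), a subsequence of $(r_n)$ converges to a coupling $r$ of $p$ and $q$. The distance to $\{\le\}$ is a short function with integral zero for each $r_n$, hence also for $r$. So $p\le q$, and $PX\in\cat{COMet}$.

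 The map $\delta$ is monotone, and so is $Pf$ for monotone $f$, by pushing couplings forward. The graph of the stochastic order is convex, since couplings can be mixed. The claim, applied to the unordered algebra $(PX,E)$, shows that $E$ is monotone. The monad laws hold because they hold in $\cat{CMet}$, and the claim also gives the description of the algebras.
\end{proof}

From now on, an \emph{algebra} is a nonempty algebra of this monad.

\section{Spaces on which every closed order is an L-order}\label{secspaces}

\subsection{The characterization}

Write $X'$ for the set of non-isolated points of $X$.

\begin{thm}\label{spaces}
 Every closed partial order on a complete metric space $X$ is an L-order if and only if both of the following hold:
 \begin{enumerate}
  \item\label{atsuji} whenever $x_n\ne y_n$ and $d(x_n,y_n)\to0$, the sequence $(x_n)$ has a convergent subsequence;
  \item\label{countable} $X'$ is countable.
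 \end{enumerate}
 In particular, a compact metric space has this property if and only if it is countable.
\end{thm}

Condition~(\ref{atsuji}) is a form of Atsuji's condition~\cite{Atsuji}. The analogous question for continuous functions was studied by Bosi and Herden~\cite{BH}. The order on the Cantor set used below is Stralka's~\cite{Stralka}.

\begin{proof}
 Suppose that (\ref{atsuji}) fails. After passing to a subsequence, the points $x_0,y_0,x_1,y_1,\dots$ are distinct and form a closed discrete set. Put $x_0<x_n$ and $y_n<y_0$ for $n\ge1$, with no other strict relations. This is a closed partial order with $x_0\nleq y_0$. For short monotone $g$,
 \[
  g(x_0)\le g(x_n)\le g(y_n)+d(x_n,y_n)\le g(y_0)+d(x_n,y_n),
 \]
 so that $d_L(x_0,y_0)=0$.

 Assume (\ref{atsuji}) from now on. It implies that $X'$ is compact. If $X'$ is uncountable, then it contains a nonempty perfect set. The usual Cantor scheme gives an injection $h:\{0,1\}^\N\to X$ such that $d(h(\alpha),h(\beta))\le3^{-n}$ whenever $\alpha$ and $\beta$ share their first $n$ digits. Writing $\bar0$ and $\bar1$ for the constant sequences, put
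 \[
  h(s0\bar1)<h(s1\bar0)\qquad\text{for every finite word }s,
 \]
 with no other strict relations. There are no chains of three points, so this is a partial order. It is closed, since for each $\eps>0$ only finitely many of these pairs are at distance more than $\eps$. If $t'$ is the lexicographic successor of $t$ among the words of length $n$, then $h(t\bar1)<h(t'\bar0)$. Also $d(h(t\bar0),h(t\bar1))\le3^{-n}$. Running through all $2^n$ words gives $d_L(h(\bar0),h(\bar1))\le(2/3)^n$ for every $n$. But $h(\bar0)\nleq h(\bar1)$.

 Finally, assume both conditions, and let $a\nleq b$ in some closed partial order. The set $K:=X'\cup\{a,b\}$ is compact and countable. Continuous monotone functions determine the order of a compact ordered space~\cite[Chapter~I]{Nachbin}, so there is one on $K$ with $g(a)>g(b)$. Choose $t\in(g(b),g(a))$ outside the countable set $g(K)$. Then $K_+:=\{g>t\}$ and $K_-:=\{g<t\}$ are compact, they cover $K$, and $K_+\times K_-$ misses $\{\le\}$. By compactness, there are open sets $U_\pm\supseteq K_\pm$ in $X$ such that $U_+\times U_-$ misses $\{\le\}$.

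 The upper set $W$ generated by $U_+$ contains $U_+$ and misses $U_-$. Hence it has no boundary point in $K$, and it has none elsewhere, since the remaining points are isolated. By~(\ref{atsuji}), the distance between $W$ and its complement is positive. A small positive multiple of the indicator of $W$ is therefore short and monotone, and it is larger at $a$ than at $b$.
\end{proof}

\begin{remark}
 For a concrete answer to~\cite[Problem~4.1.3]{FP20}, take the middle-thirds Cantor set in $\R$, and put the left endpoint of each gap below its right endpoint. The Kantorovich duality for the stochastic order~\cite[Theorem~4.2.1]{FP20} holds on L-ordered spaces, and on all others it fails for a pair of Dirac measures. So Theorem~\ref{spaces} also lists the spaces on which that duality holds for every closed order.
\end{remark}

\section{Algebras as subsets of ordered Banach spaces}\label{secalg}

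Throughout, $A$ is a nonempty closed convex subset of a Banach space $(B,\|\cdot\|)$. We translate so that $0\in A$, write $V$ for the linear span of $A$, and assume that $V$ is dense in $B$. Put
\[
 A_0:=\{x\in A\mid\|x\|\le\tfrac12\},\qquad D:=A_0-A_0 .
\]
The set $D$ is convex and symmetric, and each vector of $V$ is a positive multiple of an element of $D$. Its gauge $|\cdot|$ is a norm on $V$, which we call the \emph{strong norm}, and
\begin{equation}\label{norms}
 \|v\|\le|v|\quad(v\in V),\qquad |x|\le\max(1,2\|x\|)\quad(x\in A).
\end{equation}
Topological terms applied to $A$ always refer to $\|\cdot\|$.

An affine map on $A$ which vanishes at $0$ extends uniquely to a linear map on $V$. By~\eqref{norms}, the functionals vanishing at $0$ are exactly the elements of the dual $V^*$ of $(V,|\cdot|)$. A continuous affine function is a functional, being bounded on $\eps A_0$ for small $\eps$.

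\subsection{The positive cone}\label{sseccone}

The \emph{cone} of an algebra preorder on $A$ is the convex cone
\[
 C:=\{\lambda(z'-z)\mid\lambda\ge0,\ z\le z'\}\subseteq V .
\]
The first part of the next lemma is a standard cancellation property, see~\cite{DMO,Keimel}. The second part sharpens~\cite[Lemma~6.1.8]{FP20}. One argument gives both.

\begin{lemma}\label{cone}
 For an algebra preorder on $A$ and $x,y\in A$:
 \begin{enumerate}
  \item\label{cancel} $x\le y$ if and only if $y-x\in C$;
  \item\label{formula} $d_L(x,y)=\inf_{c\in C}\|y-x-c\|$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Let $c=\lambda(z'-z)$ with $z\le z'$, let $0<\eta<1$, and take an integer $N>\lambda/\eta$. For $0\le k\le N$ put
 \[
  x_k:=(1-\eta)\Big(x+\frac kN(y-x)\Big)+\eta z,\qquad y_k:=x_k+\frac{1-\eta}{N}\,c .
 \]
 We obtain $y_k$ from $x_k$ by moving the weight $(1-\eta)\lambda/N\le\eta$ from $z$ to $z'$. So $y_k\in A$ and $x_k\le y_k$, by convexity of the graph. Moreover,
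 \[
  x_{k+1}-y_k=\frac{1-\eta}{N}\,(y-x-c).
 \]
 If $c=y-x$, this gives $x_0\le x_N$, and letting $\eta\to0$ gives $x\le y$. This proves~(\ref{cancel}).

 In general, it gives $g(x_0)-g(x_N)\le\|y-x-c\|$ for every short monotone $g$. Letting $\eta\to0$ proves ``$\le$'' in~(\ref{formula}). For ``$\ge$'', the function $z\mapsto\inf_{c\in C}\|y-z-c\|$ is short and monotone, and vanishes at $y$.
\end{proof}

It follows that the algebra orders on $A$ correspond to the pointed convex cones $C\subseteq V$ for which the relation $y-x\in C$ is closed in $A\times A$. An affine function vanishing at $0$ is monotone exactly when it is nonnegative on $C$.

\subsection{The representation theorem}\label{sseccanon}

\begin{thm}\label{representation}
 Let $A$ be any algebra, with cone $C$. Then $(V,|\cdot|)$ is a Banach space, $C$ is a closed pointed cone in it, and $A$ is a closed convex subset of it carrying the induced order. The identity $(A,|\cdot|)\to(A,\|\cdot\|)$ is a morphism of algebras. In particular, the monotone functionals determine the order of $A$.
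\end{thm}

\begin{proof}
 Completeness is the usual Banach disk argument. If $\sum|v_n|<\infty$, write $v_n=t_n(y_n-x_n)$ with $x_n,y_n\in A_0$, $t_n>0$ and $\sum t_n<\infty$. The series $\sum v_n$ converges in $B$. Since $A_0$ is closed, bounded and convex, the tail $\sum_{n\ge N}v_n$ lies in $(\sum_{n\ge N}t_n)D$. So the series converges in $(V,|\cdot|)$.

 Suppose that $c_n\in C$ and $|c_n-c|\to0$. After rescaling, $c=y-x$ with $x,y\in A$. Write $c_n-c=t_n(y_n-x_n)$ with $x_n,y_n\in A_0$ and $0<t_n\to0$. By Lemma~\ref{cone}(\ref{cancel}),
 \[
  \frac{x+t_nx_n}{1+t_n}\le\frac{y+t_ny_n}{1+t_n}.
 \]
 In the limit $x\le y$, so $C$ is closed. By the same lemma, $C$ induces the order of $A$, and it is pointed because this order is antisymmetric. By~\eqref{norms}, the identity is short and $A$ is closed for the strong norm. The last statement is the Hahn--Banach theorem in $(V,|\cdot|)$.
\end{proof}

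\begin{remark}\label{preorders}
 By the closed graph theorem, all complete norms on $V$ that dominate $\|\cdot\|$ are equivalent. So the choice of origin does not matter. Antisymmetry was used only for pointedness, and hence monotone functionals determine every algebra preorder as well.
\end{remark}

\subsection{Isometric embeddings}\label{sseciso}

If $A$ is L-ordered, then by Lemma~\ref{cone}(\ref{formula}) the closure of $C$ in $B$ still induces the order of $A$. This recovers the isometric embedding of~\cite[Theorem~6.1.7]{FP20}. Conversely, subsets of ordered Banach spaces are L-ordered, by the Hahn--Banach theorem. We now find the convex sets on which this hypothesis is automatic.

\begin{thm}\label{lipschitz}
 If the affine hull of $A$ is closed, then every algebra order on $A$ is an L-order, determined by Lipschitz functionals. Otherwise, there is an algebra order on $A$ for which every monotone Lipschitz function, affine or not, is constant.
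\end{thm}

Let $F$ be the norm closure in $V^*$ of the restrictions of the elements of $B^*$. By~\eqref{norms}, each element of $F$ is a limit of elements of $B^*$ uniformly on bounded subsets of $A$. Hence it is continuous on $A$.

\begin{proof}
 If $V=B$, the two norms are equivalent by the open mapping theorem, and Theorem~\ref{representation} gives the claim.

 Let $V\ne B$. An operator between Banach spaces is onto if its adjoint is injective with closed range~\cite[Theorem~4.15]{Rudin}. The inclusion $(V,|\cdot|)\to B$ has dense range and is not onto, so the range of its adjoint is not closed. Thus there is $\phi\in F$ which is unbounded on $\{v\in V\mid\|v\|\le1\}$. Consider the Bishop--Phelps type cone
 \[
  C:=\{v\in V\mid\|v\|\le\phi(v)\}.
 \]
 It is convex and pointed, and the relation $y-x\in C$ is closed because $\phi$ is continuous on $A$. Given $v\in V$ and $\eps>0$, there is $w\in V$ with $\|w\|\le\eps$ and $\phi(w)\ge\|v\|+\eps-\phi(v)$, so that $v+w\in C$. Hence $C$ is dense in $B$, and $d_L=0$ by Lemma~\ref{cone}(\ref{formula}).
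\end{proof}

The span of an infinite-dimensional compact convex set is $\sigma$-compact, so it is not closed by Baire's theorem. This gives a second answer to the problem of Fritz and Perrone.

\begin{cor}
 Every infinite-dimensional compact convex subset of a Banach space has an algebra order with no nonconstant monotone Lipschitz function.
\end{cor}

\subsection{Topological embeddings}\label{ssectop}

\begin{thm}\label{continuous}
 The following conditions on $A$ are equivalent.
 \begin{enumerate}
  \item\label{calt} All bounded subsets of $A$ are relatively weakly compact, or all functionals on $A$ are continuous.
  \item\label{ccont} Every algebra order on $A$ is determined by continuous functionals.
  \item\label{clsc} Every algebra order on $A$ is determined by lower semicontinuous functionals.
  \item\label{clcs} For every algebra order, $A$ has an affine order embedding into an ordered locally convex space which is a homeomorphism onto its image.
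  \item\label{ctvs} For every algebra order, $A$ has a continuous affine order embedding into an ordered topological vector space.
 \end{enumerate}
\end{thm}

The stochastic order is always determined by integrals of bounded lower semicontinuous monotone functions~\cite{Edwards}. By~(\ref{clsc}), this property of the free algebras does not pass to all algebras.

The weak compactness in~(\ref{calt}) is equivalent to that of $A_0$, for any choice of origin, because each bounded subset of $A$ lies in a multiple of $A_0$. We need two lemmas. The first follows the strategy of~\cite{DMO}.

\begin{lemma}\label{weaklycompact}
 If $A_0$ is weakly compact, then every algebra preorder on $A$ is determined by continuous functionals.
\end{lemma}

\begin{proof}
 The set $D$ is weakly compact in $B$, and so it is the closed unit ball of the strong norm. The elements of $F$ are weakly continuous on $D$ and separate the points of $V$. Hence $V$ injects into $F^*$, and the image of $D$ is absolutely convex and weak$^*$ compact. Its polar is the unit ball of $F$, so by the bipolar theorem it is the unit ball of $F^*$. Thus $V=F^*$; this is the Dixmier--Ng argument~\cite{Ng}.

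 By Lemma~\ref{cone}(\ref{cancel}), the set $C\cap D$ is the image of $\{\le\}\cap(A_0\times A_0)$ under subtraction. The latter set is closed and convex, and hence weakly compact. So $C\cap D$ is weak$^*$ compact, and $C$ is weak$^*$ closed by the Krein--\v{S}mulian theorem. Each vector outside $C$ is therefore separated from $C$ by an element of $F$.
\end{proof}

The second lemma is the main step. The use of two scales is in the spirit of the constructions of convex sets whose weak$^*$ derived set is not closed, see~\cite{Ostrovskii}.

\begin{lemma}\label{twoscales}
 Suppose that $A_0$ is not weakly compact, and that some functional is discontinuous at $0$. Then there are an algebra order on $A$ and a point $w\nleq0$ such that $T(w)\le T(0)$ whenever $T$ is
 \begin{itemize}
  \item a continuous monotone affine map into an ordered topological vector space, or
  \item an upper semicontinuous monotone functional.
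 \end{itemize}
\end{lemma}

\begin{proof}
 After multiplying the given functional by a scalar, we have $\phi\in V^*$ and $w_j\in A_0$ with $\|w_j\|\to0$ and $\phi(w_j)\ge1$. Let $\kappa\ge1$ be the norm of $\phi$, and put $w:=w_1$. A closed convex set is weakly compact if and only if all decreasing sequences of nonempty closed convex subsets have nonempty intersection (\v{S}mulian's theorem, \cite[Theorem~V.6.2]{DS}). So there are nonempty closed convex sets $A_0\supseteq K_1\supseteq K_2\supseteq\cdots$ with empty intersection. Pick $u_j\in K_j$.

 Let $(n_j)$ be a sequence of integers $\ge4\kappa$ which takes each such value infinitely often, and put
 \[
  v_j:=-w+\frac{u_j}{n_j}+n_jw_j,\qquad
  C:=\Big\{\sum_jt_jv_j\ \Big|\ t_j\ge0,\ \sum_jt_jn_j<\infty\Big\}.
 \]
 We have $|v_j|\le2n_j$ and $\phi(v_j)\ge n_j-2\kappa\ge n_j/2$. So these series converge in the strong norm, and
 \begin{equation}\label{mass}
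  \phi\Big(\sum_jt_jv_j\Big)\ge\frac12\sum_jt_jn_j .
 \end{equation}
 Hence $C$ is a pointed convex cone in $V$, and $-w\notin C$.

 We show that the relation $y-x\in C$ is closed. Let $x^k\to x$ and $y^k\to y$ in $A$, with $y^k-x^k=\sum_jt^k_jv_j\in C$. Since $\phi$ is bounded on bounded subsets of $A$, \eqref{mass} gives $\sum_jt_j^kn_j\le M$ for some constant $M$. Passing to a subsequence, we may assume that $t^k_j\to t_j$ for each $j$. Then $c:=\sum_jt_jv_j\in C$ by Fatou's lemma. Choose $J_k\to\infty$ so slowly that $\sum_{j<J_k}|t_j^k-t_j|\,n_j\to0$. The tails
 \begin{equation}\label{tails}
  \sum_{j\ge J_k}t_j^kv_j=-\tau_kw+\sum_{j\ge J_k}\frac{t_j^k}{n_j}u_j+\sum_{j\ge J_k}t_j^kn_jw_j,
  \qquad \tau_k:=\sum_{j\ge J_k}t_j^k,
 \end{equation}
 then converge in $B$ to $y-x-c$. Put $\sigma_k:=\sum_{j\ge J_k}t_j^k/n_j$. Passing to a further subsequence, $\tau_k\to\tau$ and $\sigma_k\to\sigma$.

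 On the right of~\eqref{tails}, the third term has norm at most $M\sup_{j\ge J_k}\|w_j\|\to0$, and so the second term converges. If $\sigma>0$, then the second term divided by $\sigma_k$ converges too. But this quotient lies in $K_{J_k}$, so its limit would lie in all the $K_j$, which is impossible. Hence $\sigma=0$. By the Cauchy--Schwarz inequality $\tau_k^2\le M\sigma_k$, so $\tau=0$ as well. The tails thus tend to $0$, and $y-x=c\in C$. We have obtained an algebra order with $w\nleq0$.

 Now let $T$ be monotone and affine, without loss of generality with $T(0)=0$. Then
 \[
  T(v_j)=-T(w)+T(u_j/n_j)+n_jT(w_j)\ge0\qquad\text{for all }j.
 \]
 Suppose that $T$ is continuous, and let $U$ be a neighborhood of $0$ in its codomain. Choose first an integer $n\ge4\kappa$ with $T(A_0/n)\subseteq U$, and then $j$ with $n_j=n$ and $nT(w_j)\in U$. Then $T(v_j)\in-T(w)+U+U$. As the positive cone is closed, $-T(w)\ge0$.

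 Suppose instead that $T$ is an upper semicontinuous functional. Then $\limsup_jT(w_j)\le0$. Letting $j\to\infty$ subject to $n_j=n$ gives $T(w)\le\frac1n\sup_{A_0}T$ for all large $n$, and so $T(w)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{continuous}]
 Condition~(\ref{calt}) implies~(\ref{ccont}) by Lemma~\ref{weaklycompact} and Theorem~\ref{representation}. Clearly (\ref{ccont}) implies~(\ref{clsc}), and (\ref{clcs}) implies~(\ref{ctvs}). Given~(\ref{ccont}) and an algebra order, equip $V$ with the locally convex topology generated by $\|\cdot\|$ and by those elements of $V^*$ which are continuous and monotone on $A$. It induces the original topology on $A$, and $C$ is an intersection of closed half-spaces. So (\ref{clcs}) holds.

 If (\ref{calt}) fails, move the origin to a point of discontinuity of a functional. The order of Lemma~\ref{twoscales} violates~(\ref{ctvs}), and its opposite violates~(\ref{clsc}).
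\end{proof}

\section{Measurable functionals}\label{secmeas}

\subsection{Barycentric functionals and medial limits}

Since continuity has to be given up, the most that one can hope for is a supply of monotone functions which still commute with the structure map.

\begin{deph}
 A function is \emph{universally measurable} if it is measurable for the completion of every Radon probability measure. A functional $f$ on $A$ is \emph{barycentric} if it is universally measurable and $f(e(p))=\int f\,dp$ for all $p\in PA$.
\end{deph}

The integral exists by~\eqref{norms}. Continuous functionals are barycentric, since both sides are then continuous in $p$ and agree on finitely supported measures.

Let $Q:=[0,1]^\N$, a compact convex set for the norm $\sum_i2^{-i}|x_i|$. A \emph{medial limit} is a positive linear map $\med:\ell^\infty\to\R$ which extends the ordinary limit and is barycentric on $Q$. If $(f_n)$ is a uniformly bounded sequence of universally measurable functions on a Polish space, then $f:=\med_nf_n$ is universally measurable and
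\begin{equation}\label{medial}
 \int f\,dp=\med_n\int f_n\,dp
\end{equation}
for every probability measure $p$, as one sees by rescaling and pushing $p$ forward to $Q$. Mokobodzki and Christensen showed that medial limits exist under the continuum hypothesis~\cite{Meyer,Christensen}. Larson~\cite{Larson} showed that it is consistent with ZFC that there are none.

\begin{thm}\label{measurable}
 \begin{enumerate}
  \item\label{mequiv} The order of every separable algebra is determined by barycentric functionals if and only if a medial limit exists. This statement about algebras is therefore independent of ZFC.
  \item\label{mborel} There is a separable algebra whose order is not determined by Borel functionals.
  \item\label{mnonsep} There is an algebra whose order is not determined by universally measurable functionals.
 \end{enumerate}
\end{thm}

\subsection{From medial limits to functionals}\label{ssecpos}

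The following argument combines a medial limit with the proof of Choquet's capacitability theorem. This combination goes back to Mokobodzki; see~\cite{BCK} for a use of medial limits in duality theory.

\begin{lemma}\label{positive}
 If a medial limit exists, then every algebra preorder on a separable $A$ is determined by barycentric functionals.
\end{lemma}

\begin{proof}
 Let $a\nleq b$. By Lemma~\ref{cone}(\ref{cancel}) we may rescale both points and assume that they lie in the bounded Polish space $Y:=A_0$. Since $C$ is closed for the strong norm, we can fix
 \[
  0<\gamma<\inf_{c\in C}|b-a-c| .
 \]
 Let $\mathcal G$ be the set of universally measurable $f:Y\to[-1,1]$ with $f(a)-f(b)\ge\gamma$. It is closed under medial limits. Let
 \[
  R:=\{(p,q)\in PY\otimes PY\mid e(p)\le e(q)\},
 \]
 a closed convex set, and fix $\eps>0$.

 We first show that for each compact $H\subseteq R$ there is a \emph{continuous} $f\in\mathcal G$ with
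 \begin{equation}\label{almost}
  \int f\,dp-\int f\,dq<\eps\qquad\text{for all }(p,q)\in H .
 \end{equation}
 By Theorem~\ref{known}(\ref{kmonad}) and Mazur's theorem on closed convex hulls of compact sets, we may enlarge $H$ so that it is nonempty and convex. Give the space of finite signed measures on $Y$ the weak topology induced by the bounded continuous functions. The set
 \[
  Z:=\{\lambda(q-p)\mid(p,q)\in H,\ 0\le\lambda\le2/\eps\}
 \]
 is compact and convex, and the total variation ball $U$ of radius $\gamma$ is closed and convex. The linear map $\mu\mapsto\int x\,d\mu(x)$ sends $Z$ into $C$. By the Jordan decomposition, it sends $U$ to vectors of strong norm at most $\gamma$. So $\delta_b-\delta_a$ lies outside the closed convex set $Z+U$. Separation gives a continuous $f$ of supremum norm $1$ with
 \[
  f(b)-f(a)\le\int f\,d\zeta-\gamma\qquad\text{for all }\zeta\in Z .
 \]
 Taking $\zeta=0$ shows that $f\in\mathcal G$, and taking $\zeta=(2/\eps)(q-p)$ gives~\eqref{almost}.

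 Call $S\subseteq R$ \emph{good} if some $f\in\mathcal G$ satisfies $\int f\,dp-\int f\,dq\le\eps$ on $S$. The union of an increasing sequence of good sets is good: by~\eqref{medial}, the medial limit of the witnesses is a witness. Suppose that $S_0:=R$ is not good. By separability, $R$ is covered by countably many closed balls of radius $1/k$. So we can choose inductively a set $S_k$ which is not good, and which is the intersection of $S_{k-1}$ with a finite union of such balls.

 The set $H:=\bigcap_kS_k$ is compact. Take a continuous $f\in\mathcal G$ as in~\eqref{almost}, and let $O\supseteq H$ be the open subset of $R$ on which that inequality holds. As $O$ is good, there are points $s_k\in S_k\setminus O$. They form a totally bounded sequence, which has a cluster point in $H\setminus O$. This contradiction shows that $R$ is good.

 Taking the medial limit of witnesses for $\eps=1/n$, we get $f\in\mathcal G$ with $\int f\,dp\le\int f\,dq$ on all of $R$. The pairs $(p,\delta_{e(p)})$ and $(\delta_{e(p)},p)$ show that $f$ is affine and barycentric on $Y$, and pairs of Dirac measures show that it is monotone. Subtract $f(0)$ and extend linearly, obtaining a monotone functional on $A$ with $f(a)>f(b)$.

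 It remains to see that the extension is barycentric. Put $s(x):=\max(1,2\|x\|)$ and $\pi(x):=x/s(x)\in Y$. Then $f=s\cdot(f\circ\pi)$ is universally measurable. For $p\in PA$, let $\bar s:=\int s\,dp$ and $q:=\pi_*(sp/\bar s)\in PY$. Then $e(p)=\bar s\,e(q)$, and
 \[
  \int f\,dp=\bar s\int f\,dq=\bar s\,f(e(q))=f(e(p)). \qedhere
 \]
\end{proof}

\subsection{From functionals to medial limits}\label{ssecneg}

Let $\mathcal B$ be a nonempty family of subsets of $\N$ with the finite intersection property. Put
\[
 \Sigma:=\{u\in\ell^1(\N\times\mathcal B)\mid u\ge0,\ \|u\|_1\le1\},\qquad
 A_{\mathcal B}:=Q\times[0,1]\times\Sigma .
\]
This is a bounded closed convex set with span $\ell^\infty\times\R\times\ell^1(\N\times\mathcal B)$. Let $C$ consist of the triples $(x,s,u)$ in the span with
\begin{equation}\label{conedef}
 u\ge0,\qquad x\ge\sum_{n,S}n^2u_{n,S}\,1_S\ \text{ coordinatewise},\qquad s=-\sum_{n,S}n\,u_{n,S}.
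\end{equation}
By the finite intersection property, the first two conditions imply $\sum n^2u_{n,S}\le\|x\|_\infty$, so the last sum converges. We identify $Q$ with $Q\times\{0\}\times\{0\}$, and write $a:=(0,1,0)$ and $b_{n,S}:=(0,0,\delta_{n,S})$.

\begin{lemma}\label{example}
 The cone $C$ defines an algebra order on $A_{\mathcal B}$ with $a\nleq0$. Let $A'\subseteq A_{\mathcal B}$ be a convex set containing $Q$, $a$ and all $b_{n,S}$, and let $f:A'\to\R$ be bounded, affine and monotone, with $f(a)>f(0)=0$. Then $f|_Q$ extends to a positive linear map $m:\ell^\infty\to\R$ with
 \[
  \inf_{S\in\mathcal B}m(1_S)>0 .
 \]
\end{lemma}

\begin{proof}
 The cone is convex and pointed, and it does not contain $-a$. For closedness, let $(x^k,s^k,u^k)\in C$ be differences of points of $A_{\mathcal B}$, converging to $(x,s,u)$. The first two conditions in~\eqref{conedef} pass to the limit by Fatou's lemma. Since $\|x^k\|_\infty\le1$, we have $\sum n^2|u^k_{n,S}-u_{n,S}|\le2$. The Cauchy--Schwarz inequality gives
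 \[
  \sum n\,|u^k_{n,S}-u_{n,S}|\le\big(2\,\|u^k-u\|_1\big)^{1/2}\to0,
 \]
 so the third condition passes to the limit too.

 The order restricts to the coordinatewise order on $Q$, so $m$ is positive. In $A'$ we have
 \[
  \frac{n}{n^2+1}\,a\le\frac{n^2}{n^2+1}\,1_S+\frac1{n^2+1}\,b_{n,S},
 \]
 and hence $n^2m(1_S)\ge nf(a)-\sup f$. For a fixed large $n$, the right-hand side is positive and does not depend on $S$.
\end{proof}

Let $\mathcal T$ be the family of tails $\{k,k+1,\dots\}$. The next lemma contains the known fact that medial limits are never Borel~\cite{Christensen}.

\begin{lemma}\label{tail}
 Let $m:\ell^\infty\to\R$ be positive and linear, with $\inf_{S\in\mathcal T}m(1_S)>0$. Then $m|_Q$ is not Borel, and if it is barycentric, then a medial limit exists.
\end{lemma}

\begin{proof}
 Put
 \[
  m_0(x):=\lim_km\big(x\,1_{\{k,k+1,\dots\}}\big)=m(x)-\sum_im(1_{\{i\}})\,x_i .
 \]
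 This map is positive, vanishes on null sequences, has $m_0(1)>0$, and differs from $m$ by a continuous functional on $Q$. If $m|_Q$ is barycentric, then $m_0/m_0(1)$ is a medial limit.

 Suppose that $m|_Q$ is Borel. The function $S\mapsto m_0(1_S)$ is invariant under finite changes of $S$. By the topological zero-one law~\cite[8.47]{Kechris}, it has a constant value $\beta$ on a comeager set. For $k\ge2$, the $k$ maps which send a partition of $\N$ into $k$ labelled pieces to one of its pieces are continuous and open. So some such partition has all its pieces in the comeager set, and $m_0(1)=k\beta$. Taking $k=2$ and $k=3$ gives $m_0(1)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{measurable}]
 The algebra $A_{\mathcal T}$ is separable. Lemmas~\ref{example} and~\ref{tail}, with $A'=A_{\mathcal T}$, prove~(\ref{mborel}) and the ``only if'' part of~(\ref{mequiv}). The ``if'' part is Lemma~\ref{positive}.

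 For~(\ref{mnonsep}), take a free ultrafilter $\mathcal U$. Suppose that $f$ is a universally measurable monotone functional on $A_{\mathcal U}$ with $f(a)>f(0)=0$, and let $m$ be as in Lemma~\ref{example}. Put $\beta:=\inf_{S\in\mathcal U}m(1_S)>0$, and choose $S_0\in\mathcal U$ with $m(1_{S_0})<2\beta$. If $S\in\mathcal U$, then $m(1_{S\cap S_0})\ge\beta$. If $S\notin\mathcal U$, then $m(1_{S_0\setminus S})\ge\beta$, and so $m(1_{S\cap S_0})<\beta$. Thus $\mathcal U$ is measurable for the coin-tossing measure on $\{0,1\}^\N$, contrary to Sierpi\'nski's theorem~\cite{Sierpinski}.
\end{proof}

\subsection{Preorders on Wasserstein spaces}\label{ssecutil}

Let $X$ be a nonempty bounded complete separable metric space; every Polish space has such a metric. The algebra preorders on the convex set $PX$ are the continuous preferences satisfying the independence axiom, in the sense of~\cite{DMO}. Say that a class of bounded functions $g:X\to\R$ \emph{suffices} if every such preorder is determined by a family of maps $p\mapsto\int g\,dp$ with $g$ in the class.

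\begin{cor}\label{utility}
 \begin{enumerate}
  \item\label{ulip} Lipschitz functions suffice if and only if $X$ is uniformly discrete.
  \item\label{ucont} Continuous functions suffice if and only if $X$ is compact or discrete.
  \item\label{uborel} Borel functions suffice if and only if $X$ is compact or countable.
  \item\label{uuniv} Universally measurable functions suffice if and only if $X$ is compact, or $X$ is countable, or a medial limit exists.
 \end{enumerate}
\end{cor}

Parts~(\ref{ulip}) and~(\ref{ucont}) overlap with~\cite{DMO,Evren,OW}, and are included for comparison. By~(\ref{uborel}), Evren's negative result for $X=\R$ persists when all Borel utilities are allowed.

\begin{proof}
 A barycentric functional $f$ on $PX$ satisfies $f(p)=\int f(\delta_x)\,dp(x)$, since $p=E(\delta_*p)$. If $X$ is countable, then every functional satisfies this formula, being bounded and affine. Since a discrete $X$ is countable, all the ``if'' statements follow from Remark~\ref{preorders} and Lemmas~\ref{weaklycompact} and~\ref{positive}.

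 If Lipschitz functions suffice, then the affine hull of $PX$ is closed by Theorem~\ref{lipschitz}, and the two norms are equivalent. The uniformly bounded functionals $p\mapsto p(\{x\})$ are then uniformly Lipschitz, so $X$ is uniformly discrete.

 If $X$ is not discrete, then one of these functionals is discontinuous. If $X$ is not compact, then it contains a uniformly separated sequence $(x_n)$. The closed convex sets $P(\{x_n\mid n\ge k\})$ decrease to the empty set, so $PX$ is not weakly compact. Theorem~\ref{continuous} now gives~(\ref{ucont}).

 Finally, let $X$ be uncountable and not compact. It contains a Cantor set $K$, and an infinite closed discrete set $N$ disjoint from $K$. Map $K$ continuously onto $Q\subseteq A_{\mathcal T}$, and map $N$ onto the countable set consisting of $a$ and the $b_{n,S}$. By Dugundji's theorem~\cite{Dugundji}, this extends to a continuous map $\theta:X\to A_{\mathcal T}$. The map $T(p):=e(\theta_*p)$ is continuous and affine, so that $T(p)\le T(q)$ defines an algebra preorder on $PX$.

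 Suppose that this preorder is determined by integrals of bounded universally measurable functions. Then for one of them, say $g$, the formula $f(T(p)):=\int g\,dp$ defines a bounded monotone affine function on $A':=T(PX)$ with $f(a)>f(0)$. After subtracting a constant, Lemma~\ref{example} applies. Let $\rho:Q\to K$ be a Borel section of $\theta|_K$. Then $m|_Q=g\circ\rho$, which is Borel if $g$ is. It is barycentric in any case, since $T(\rho_*\mu)=e(\mu)$ for $\mu\in PQ$. By Lemma~\ref{tail}, $g$ is not Borel and a medial limit exists.
\end{proof}

\end{document}
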